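\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\br}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{propC}{Proposition C}

\title[Quantum cohomology of projective bundles]{Quantum cohomology of projective bundles over $\PP^n$ without excess intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The quantum cohomology of a Fano manifold is a deformation of its cohomology ring whose structure constants count rational curves. It has a symplectic construction \cite{RT} and an algebraic one \cite{Be,BF}. When the spaces of rational curves have the expected dimension, ordinary intersection theory often suffices to find the ring. Projective bundles over $\PP^n$ are among the first examples where these spaces are too large. Qin and Ruan \cite{QR} treated them by excess intersection theory, and verified in a certain range a formula proposed by Batyrev \cite{Ba}. This paper gives a short proof of their results in which no space of excess dimension has to be integrated over.

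The proof has two ingredients. First, an iterated quantum product of divisors counts maps from $\PP^1$ that send prescribed points into these divisors. Second, a nonzero polynomial has no more zeros than its degree. The second fact lets us choose the divisors so that there is either no such map or exactly one, even when reducible curves are allowed.

Let $V$ be a vector bundle of rank $r\ge2$ on $\PP^n$, and let $\pi\colon X=\PP(V)\to\PP^n$ be its bundle of one-dimensional quotients. Write $h$ for the pull-back of the hyperplane class and $\xi$ for the tautological class, and identify the Chern classes of $V$ with integers $c_i$. The ordinary cohomology ring is
\begin{equation}
H^*(X;\ZZ)=\ZZ[h,\xi]/(h^{n+1},\rho),\qquad \rho=\sum_{i=0}^r(-1)^ic_i\,h^i\xi^{r-i},
\end{equation}
and $-K_X=(n+1-c_1)h+r\xi$. We assume throughout that
\begin{equation}\label{hyp}
\text{$V$ is ample, and either $c_1\le n$, or $c_1\le n+r$ and $V(-1)$ is nef.}
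\end{equation}
Then $X$ is Fano. As in \cite{QR}, $H^*_\omega(X;\ZZ)$ denotes the quantum cohomology ring in which a curve class $A$ has weight $e^{tK_X(A)}$. The products in the following statements are quantum products.

\begin{thmA}
Let $V=\bigoplus_{i=1}^r\OO(m_i)$ with $\min m_i=1$ and $\sum m_i\le n+r$. Then $H^*_\omega(X;\ZZ)$ has generators $h,\xi$ and defining relations
\[
h^{n+1}=e^{-t(n+1+r-\sum m_i)}\prod_{i=1}^r(\xi-m_ih)^{m_i-1},
\qquad \prod_{i=1}^r(\xi-m_ih)=e^{-tr}.
\]
\end{thmA}

Theorem A of \cite{QR} has the same conclusion for positive $m_i$ with
\[
\textstyle\sum m_i<\min\bigl(2r,\ (n+1+2r)/2,\ (2n+2+r)/2\bigr).
\]
This forces $\min m_i=1$ and $\sum m_i<n+r$, so their theorem is included. Once $V$ is twisted so that $\min m_i=1$, our inequality says exactly that $X$ is Fano.

The statement of Theorem A is known, and only the proof is offered as new. Qin and Ruan determine an obstruction bundle, integrate its Euler class by Schubert calculus, and compare two generating functions; see \cite{AM,CM,St} for later work on such bundles. Givental \cite{Gi} proved Batyrev's formula for all toric Fano manifolds, by equivariant localization. Other proofs use the Seidel representation with localization for circle actions \cite{MT}, Lagrangian Floer theory \cite{FOOO,Sm}, or equivariant quantum cohomology \cite{BPS}. These cover far more varieties than we do, but none of their tools is needed here.

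Our argument is closest to Batyrev's original one, which counts maps given by polynomials and does not account for reducible curves. Kresch \cite{Kr} outlines a direct derivation along these lines for a special class of toric Fano varieties. The idea of passing to curve classes of large degree and then cancelling a quantum parameter comes from these two papers. The residue in Proposition \ref{res} is the one predicted by \cite{Ba,MP}. Replacing a rational tail by a base point, as we do in Lemma \ref{one}, is the usual passage from stable maps to quasimaps \cite{Gi,CR}. Degree estimates also exclude reducible curves with fixed domain in \cite{LP}. What we add is the choice of divisors in Lemma \ref{zero}, which excludes all curves, reducible or not, throughout the Fano range.

The same count gives the remaining results stated in the introduction of \cite{QR}.

\begin{thmB}
Let $V$ be any bundle satisfying \eqref{hyp}.

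{\rm(i)} There are integers $a_{i,j}$ and $b_{i,j}$ such that $H^*_\omega(X;\ZZ)$ has generators $h,\xi$ and defining relations
\begin{align*}
h^{n+1}&=\sum_{i+j\le c_1-r}a_{i,j}\,h^i\xi^j\,e^{-t(n+1-i-j)},\\
\rho&=e^{-tr}+\sum_{i+j\le c_1-n-1}b_{i,j}\,h^i\xi^j\,e^{-t(r-i-j)}.
\end{align*}

{\rm(ii)} If $c_1<2r$, then $a_{0,c_1-r}=1$.
\end{thmB}

\begin{propC}
For $V=T_{\PP^n}$ with $n\ge2$, these relations are $h^{n+1}=\xi\,e^{-tn}$ and $\rho=(1+(-1)^n)e^{-tn}$.
\end{propC}

Section 2 recalls what we need about quantum products and proves two degree bounds. Section 3 computes the one nonzero invariant that we use. Sections 4, 5 and 6 contain the proofs of Theorem B, Theorem A and Proposition C. The proof of Theorem A does not use section 4.

\section{Rational curves with fixed marked points}

Put $\eta=\xi-h$ and $d=c_1-r$, so that $-K_X=(n+1-d)h+r\eta$. We write a curve class as $A=(a,b)$, where $a=h(A)$ and $b=\eta(A)$, and put $q^A=q_1^bq_2^a$. Let $\Lambda$ be the ring spanned by the $q^A$ with $A$ effective or zero, graded by $\deg q^A=-K_X(A)$. We work in the graded ring $QH=H^*(X;\ZZ)\otimes\Lambda$ with the quantum product, where $h$ and $\xi$ have degree $1$. The ring $H^*_\omega(X;\ZZ)$ is obtained by setting $q_1=e^{-tr}$ and $q_2=e^{-t(n+1-d)}$. From now on all products of cohomology classes are quantum products.

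Induction on the degree shows that the monomials $h^i\xi^j$ with $i\le n$ and $j<r$ form a $\Lambda$-basis of $QH$. The same induction shows that any two homogeneous relations deforming $h^{n+1}=0$ and $\rho=0$ give a presentation \cite[Theorem 2.2]{ST}. So it is enough to verify the stated relations.

The pairing $\int_X\alpha\beta$ is the Poincar\'e pairing. Hence, for $R\in QH$ and an ideal $J\subset\Lambda$,
\begin{equation}\label{dual}
R\in J\cdot QH\quad\Longleftrightarrow\quad\int_XRF\in J\ \text{ for all }F\in\ZZ[h,\eta].
\end{equation}
Let $\br F_{a,b}$ be the coefficient of $q_1^bq_2^a$ in $\int_XF$. For $(a,b)=(0,0)$ this is the ordinary intersection number. For homogeneous $F$ it vanishes unless $F$ has degree
\[
\delta(a,b)=n+r-1+(n+1-d)a+rb .
\]

Let $A=(a,b)$ be nonzero and effective, so that $N=\delta(a,b)\ge3$. Fix distinct points $z_1,\dots,z_N\in\PP^1$ and effective divisors $Y_1,\dots,Y_N$ on $X$. By the composition law \cite{RT,Be}, $\br{Y_1\cdots Y_N}_{a,b}$ is the Gromov--Witten invariant with marked points fixed at the $z_j$. It is the virtual number of the following objects.

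A \emph{solution} is a genus zero stable map $f\colon(C;p_1,\dots,p_N)\to X$ of class $A$ such that $f(p_j)\in Y_j$ for all $j$ and the domain stabilizes to $(\PP^1;z_1,\dots,z_N)$. Thus $C$ consists of a component $C_0=\PP^1$ and some trees of rational curves, called \emph{tails}, attached at distinct points of $C_0$. The point $p_j$ either equals $z_j$ or lies on a tail attached at $z_j$. By stability, $f$ is nonconstant on every tail. We use two standard properties of the invariant.
\begin{itemize}
\item[(P0)] If there is no solution, then $\br{Y_1\cdots Y_N}_{a,b}=0$.
\item[(P1)] Suppose that there is exactly one solution $f$, that it has no tails, that $H^1(f^*T_X)=0$, and that no nonzero section of $f^*T_X$ is tangent to $Y_j$ at $z_j$ for all $j$. Then $\br{Y_1\cdots Y_N}_{a,b}=1$.
\end{itemize}
In the symplectic theory these follow from Gromov compactness and the implicit function theorem. In the algebraic theory they hold because the intersection product is supported on the solutions, and the virtual class is the ordinary fundamental class where $H^1(f^*T_X)=0$.

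For a solution $f$, let $w$ denote the total $h$-degree of its tails. Thus $\pi f|_{C_0}$ has degree $a-w$.

\begin{lemma}\label{hyper}
Suppose that $Y_j=\pi^{-1}(H_j)$ for $j\le u$, where the $H_j$ are general hyperplanes. Then every solution satisfies
\[
u\le(n+1)(a+1)-1-nw .
\]
If equality holds and $w>0$, then a tail is attached at one of $z_1,\dots,z_u$.
\end{lemma}

\begin{proof}
A map $\PP^1\to\PP^n$ of degree $a_0\le a$ is given by a nonzero vector in $H^0(\OO(a_0))^{n+1}$, and sending $z_j$ into $H_j$ is a linear condition on this vector. Any $(n+1)(a_0+1)$ of these conditions force the vector to vanish. Indeed, this is an open property of the $H_j$, and it holds when each coordinate hyperplane is used at $a_0+1$ of the points.

Let $s$ be the number of $j\le u$ with $\pi f(z_j)\notin H_j$. Each such $z_j$ carries a tail of positive $h$-degree, so $s\le w$. By the first paragraph, $u-s\le(n+1)(a-w+1)-1$. Adding these gives the inequality, and equality forces $s=w$.
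\end{proof}

Now suppose that $V=\bigoplus\OO(m_i)$, and put $k_i=m_i-1\ge0$, so that $d=\sum k_i$. The divisors $D_i=\PP(\bigoplus_{j\ne i}\OO(m_j))$ have classes $\eta-k_ih$, and $D_1\cap\dots\cap D_r=\emptyset$.

\begin{lemma}\label{div}
Suppose that $Y_j=D_i$ for $\ell$ indices $j$, and let $f$ be a solution with $f(C_0)\not\subset D_i$. Then
\[
b\ge\ell+k_i(a-w).
\]
The inequality is strict if $k_i>0$ and a tail is attached at a point $z$, other than these $\ell$ points $z_j$, with $f(z)\notin D_i$.
\end{lemma}

\begin{proof}
For an irreducible curve $E\not\subset D_i$ we have $\eta(E)=D_i\cdot E+k_ih(E)\ge0$. Since no curve lies in all the $D_i$, the class $\eta$ is nef. Moreover $\eta(E)>0$ if $E$ meets $D_i$. The same is true if $k_i>0$, because then either $h(E)>0$ or $E$ lies in a fiber.

Suppose that $s$ of the $\ell$ points have $f(z_j)\notin D_i$. At each of them a tail leads from outside $D_i$ into $D_i$, so it has positive $\eta$-degree. The other $\ell-s$ points lie in $f^{-1}(D_i)\cap C_0$, so $C_0$ has $\eta$-degree at least $\ell-s+k_i(a-w)$. Summing gives the inequality. Under the last hypothesis, the tail at $z$ contributes a further positive amount.
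\end{proof}

\section{Calculation of Gromov--Witten invariants}

In this section $V$ is any bundle satisfying \eqref{hyp}. Every $F\in\ZZ[h,\eta]$ is a polynomial in effective divisor classes, so Lemma \ref{hyper} and (P0) give
\begin{equation}\label{van}
\br{h^{(n+1)(a+1)}F}_{a,b}=0 .
\end{equation}
With one factor $h$ fewer, we shall find exactly one solution.

\begin{lemma}\label{lin}
Let $U=\bigoplus_{i=1}^p\OO(\nu_i)$ on $\PP^1$, with $p\ge2$ and all $\nu_i\ge0$. At any $h^0(U)-1$ distinct points one can choose hyperplanes in the fibers of $U$ such that:

{\rm(i)} the sections of $U$ that lie in all these hyperplanes are the multiples of one nowhere vanishing section $\sigma$;

{\rm(ii)} if $w\ge0$ and a nonzero section of $U(-w)$ lies in all but at most $w$ of the hyperplanes, then $w=0$ and the section is a multiple of $\sigma$.
\end{lemma}

\begin{proof}
There are $\sum\nu_i+p-1$ points. For each $i$, require the component $\sigma_i$ to vanish at $\nu_i$ of them, using disjoint sets of points. This determines each $\sigma_i$ up to a scalar. At the remaining $p-1$ points require $\sigma_2=\sigma_1,\ \dots,\ \sigma_p=\sigma_1$ respectively, in local trivializations. This determines the ratios of the scalars and makes them nonzero. Since $\sigma_1$ and $\sigma_2$ have no common zero, (i) holds.

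For (ii), multiply the section by a nonzero form of degree $w$ that vanishes at the exceptional points. By (i) the product is a multiple of $\sigma$. It therefore has no zeros, and $w=0$.
\end{proof}

\begin{lemma}\label{one}
Fix $a\ge0$ and put $g=r(b+1)-da$. For all sufficiently large $b$, and for all $b\ge0$ if $a=0$,
\[
\br{h^{(n+1)(a+1)-1}\,\eta^{g-1}}_{a,b}=1 .
\]
\end{lemma}

\begin{proof}
The case $(a,b)=(0,0)$ is classical. Otherwise, apply Lemma \ref{lin} to $U=\OO(a)^{n+1}$ at the first $(n+1)(a+1)-1$ points $z_j$. We obtain hyperplanes $H_j\subset\PP^n$ and a section $\sigma$, which defines a map $\varphi\colon\PP^1\to\PP^n$ of degree $a$. Put $Y_j=\pi^{-1}(H_j)$.

Let $U'=\mathcal Hom(\varphi^*(V(-1)),\OO(b))$. Its nowhere vanishing sections, up to scalars, are the lifts of $\varphi$ to $X$ of class $(a,b)$. For $b$ as in the statement its summands have nonnegative degrees, and $h^0(U')=g$. Apply Lemma \ref{lin} to $U'$ at the remaining $g-1$ points. We obtain hyperplanes in the fibers $\pi^{-1}(\varphi(z_j))$ and a section $\sigma'$, which defines a lift $f$ of $\varphi$. Choose $\nu$ so that $V(\nu-1)$ is globally generated. Then each of these hyperplanes is cut out on its fiber by a divisor $Y_j$ of class $\eta+\nu h$. By \eqref{van}, the invariant in question equals $\br{Y_1\cdots Y_N}_{a,b}$.

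The map $f$ is a solution. Let $f'$ be any solution, with tails of total $h$-degree $w$. Then $\pi f'|_{C_0}$ is given by a section of $U(-w)$ that fails at most $w$ of the conditions. By Lemma \ref{lin}(ii), $w=0$ and $\pi f'|_{C_0}=\varphi$. So all tails lie in fibers of $\pi$, and each has positive $\eta$-degree. If $w'$ is their total $\eta$-degree, then $f'|_{C_0}$ is given by a section of $U'(-w')$ that fails at most $w'$ of the conditions. Hence $w'=0$, there are no tails, and $f'=f$.

Finally, the Euler sequences give an exact sequence
\[
0\to U'/\OO\sigma'\to f^*T_X\to U/\OO\sigma\to0 .
\]
Thus $H^1(f^*T_X)=0$. Consider a section of $f^*T_X$ that is tangent to $Y_j$ at $z_j$ for all $j$. Its image in $H^0(U)/\mathbb C\sigma$ is zero by Lemma \ref{lin}(i). It then lies in $H^0(U')/\mathbb C\sigma'$, and is zero for the same reason. Now apply (P1).
\end{proof}

\begin{corollary}\label{vert}
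Let $I\subset\Lambda$ be the ideal spanned by the $q^A$ with $h(A)>0$. Then $h^{n+1}\equiv0$ and $\rho\equiv q_1$ modulo $I\cdot QH$.
\end{corollary}

\begin{proof}
The first congruence follows from \eqref{dual} and the case $a=0$ of \eqref{van}. Since $\rho$ vanishes classically and $\deg\rho=r=\deg q_1$, we have $\rho\equiv cq_1$ for an integer $c$. Multiply by $h^n\eta^{r-1}$ and integrate. As $h$ divides $\rho-\eta^r$, equation \eqref{van} and Lemma \ref{one} give
\[
c=\br{h^n\eta^{r-1}\rho}_{0,1}=\br{h^n\eta^{2r-1}}_{0,1}=1 .\qedhere
\]
\end{proof}

\section{Proof of Theorem B}

Let $A=(a,b)$ be effective with $a\ge1$. Ampleness gives $a+b=\xi(A)\ge1$, and $b\ge0$ if $V(-1)$ is nef. We have
\[
-K_X(A)=(n+1-c_1)a+r(a+b)=(n+1-d)a+rb .
\]
Using the first expression when $c_1\le n$ and the second otherwise, we find
\begin{equation}\label{low}
-K_X(A)\ge n+1-d,\quad\text{with equality only for }A=(1,0).
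\end{equation}

(i) Expand $h^{n+1}$ and $\rho-q_1$ in the monomial basis of $QH$. By Corollary \ref{vert}, only terms $q^Ah^i\xi^j$ with $h(A)\ge1$ occur. By \eqref{low}, $i+j\le d$ in the first expansion and $i+j\le r-(n+1-d)=c_1-n-1$ in the second. Setting $q^A=e^{tK_X(A)}$ gives the relations.

(ii) Here $d<r$. An effective class $(1,b)$ has $b\ge0$, and $\deg q_1q_2>n+1$. Together with \eqref{low}, this shows that
\[
h^{n+1}=q_2P+(\text{terms with }h(A)\ge2),\qquad P=\sum_{i+j=d}a_{i,j}h^i\xi^j .
\]
Note that $h$ divides $P-a_{0,d}\,\eta^d$. Take $b$ large and $g=r(b+1)-d$. Lemma \ref{one} and \eqref{van} give
\[
1=\br{h^{2n+1}\eta^{g-1}}_{1,b}=\br{Ph^n\eta^{g-1}}_{0,b}
=a_{0,d}\,\br{h^n\eta^{r(b+1)-1}}_{0,b}=a_{0,d}. \qed
\]

\section{Direct sums of line bundles}

Let $V$ be as in Theorem A, ordered so that $0=k_1\le\dots\le k_r$. Then $d\le n$, $\Lambda=\ZZ[q_1,q_2]$ and $\rho=D_1\cdots D_r$. We begin with the second relation.

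\begin{proposition}\label{second}
$D_1\cdots D_r=q_1$ in $QH$.
\end{proposition}

\begin{proof}
Suppose that each $D_i$ occurs among the $Y_j$. For any solution, some $D_i$ does not contain $f(C_0)$, so $b\ge1$ by Lemma \ref{div}. Hence $\br{D_1\cdots D_rF}_{a,0}=0$ for all $a$ and $F$. By \eqref{dual}, $D_1\cdots D_r$ is divisible by $q_1$. By degree it is an integer multiple of $q_1$, and the integer is $1$ by Corollary \ref{vert}.
\end{proof}

For $b\ge k_ra$, define
\[
G_{a,b}=\prod_{i=1}^rD_i^{\,b+1-k_ia}\in\ZZ[h,\eta].
\]
This polynomial is monic in $\eta$, of degree $g=r(b+1)-da$, and
\[
\delta(a,b)=\bigl[(n+1)(a+1)-1\bigr]+(g-1).
\]
The next lemma is the main step.

\begin{lemma}\label{zero}
Let $u,v\ge0$ with $u+v=(n+1)(a+1)-2$. There are integers $v_i\ge0$ with $\sum v_i=v$ such that
\[
\br{h^u\,G_{a,b}\,D_1^{v_1}\cdots D_r^{v_r}}_{a,b}=0 .
\]
\end{lemma}

\begin{proof}
For $(a,b)=(0,0)$ this is the classical relation $\rho=0$. Otherwise, represent the factors $h$ by general hyperplanes and the other factors by the divisors $D_i$ themselves. We shall choose the $v_i$ so that there is no solution.

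Put $p=\lfloor(v+1)/n\rfloor$. For any solution $f$, Lemma \ref{hyper} gives $nw\le v+1$, so $w\le p$. There is at least one $i$ with $f(C_0)\not\subset D_i$. For every such $i$, Lemma \ref{div} gives $b\ge(b+1-k_ia+v_i)+k_i(a-w)$, and so
\begin{equation}\label{key}
v_i+1\le k_iw\le k_ip .
\end{equation}
If $dp\le v$, choose $v_i\ge k_ip$ for all $i$. Then \eqref{key} is impossible, and we are done. This always applies when $d<n$, and in particular throughout the range of \cite{QR}.

If $dp>v$, then $v+1\le dp\le np\le v+1$. Thus $d=n$, $v+1=np$, and $k_r,p>0$. Choose $v_i=k_ip$ for $i<r$ and $v_r=k_rp-1$. By \eqref{key}, a solution has $f(C_0)\subset D_1\cap\dots\cap D_{r-1}$, so $f(C_0)$ is disjoint from $D_r$. For $i=r$, both inequalities in \eqref{key} are equalities. Hence $w=p>0$ and equality holds in Lemma \ref{hyper}, so a tail is attached at one of the $u$ hyperplane points. But then Lemma \ref{div} makes the first inequality in \eqref{key} strict for $i=r$, a contradiction.
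\end{proof}

For a rational function of $x$, let $\operatorname{Res}$ denote the coefficient of $x^{-1}$ in its expansion at infinity.

\begin{proposition}\label{res}
Fix $a\ge0$ and let $b$ be sufficiently large. If $F(h,\eta)$ is homogeneous of degree $\delta=\delta(a,b)$, then
\[
\br F_{a,b}=\operatorname{Res}\frac{F(1,x)}{G_{a,b}(1,x)} .
\]
\end{proposition}

\begin{proof}
By linearity it suffices to check, for each $j=0,\dots,\delta$, one polynomial $F$ such that $F(1,x)$ is monic of degree $j$.

For $j<g-1$, take $F=h^{\delta-j}\eta^j$. Both sides are $0$, by \eqref{van}.

For $j=g-1$, take $F=h^{\delta-j}\eta^j$ again. Both sides are $1$, by Lemma \ref{one}.

For $j=g+v$ with $v\ge0$, take the polynomial of Lemma \ref{zero}. The left side is $0$ by that lemma, and the right side is the residue of a polynomial.
\end{proof}

\begin{proof}[Proof of Theorem A]
In view of Proposition \ref{second}, it remains to show that $h^{n+1}=q_2\prod D_i^{k_i}$. By \eqref{dual} and Corollary \ref{vert}, it is enough to prove
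\begin{equation}\label{last}
\br{h^{n+1}F}_{a,b}=\Bigl\langle F\prod D_i^{k_i}\Bigr\rangle_{a-1,b}
\end{equation}
for all $a\ge1$, $b\ge0$ and all homogeneous $F$ of degree $\delta(a,b)-n-1$. By Proposition \ref{second}, neither side changes if we multiply $F$ by $D_1\cdots D_r$ and increase $b$ by $1$. So we may take $b$ as large as we like and apply Proposition \ref{res}. Since $G_{a-1,b}=G_{a,b}\prod D_i^{k_i}$, both sides of \eqref{last} equal $\operatorname{Res}F(1,x)/G_{a,b}(1,x)$.
\end{proof}

\section{An example}

We prove Proposition C. For $V=T_{\PP^n}$ we have $r=n$, $d=1$ and $c_i=\binom{n+1}{i}$, and $V(-1)$ is globally generated. Both $q_1$ and $q_2$ have degree $n\ge2$. By section 4, there are integers $\alpha,\beta$ such that
\[
h^{n+1}=q_2(\xi+\alpha h),\qquad\rho=q_1+\beta q_2 .
\]
The variety $X$ is the hypersurface $\sum x_iy_i=0$ in $\PP^n\times\PP^n$, with hyperplane classes $h$ and $\eta$. Exchanging the factors interchanges $h$ with $\eta$ and $q_1$ with $q_2$. Therefore $\eta^{n+1}=q_1(\xi+\alpha\eta)$.

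The binomial theorem gives $\xi\rho=\eta^{n+1}+(-1)^nh^{n+1}$, that is,
\[
(q_1+\beta q_2)\xi=q_1(\xi+\alpha\eta)+(-1)^nq_2(\xi+\alpha h).
\]
The coefficient of $q_1$ gives $\alpha=0$, and that of $q_2$ then gives $\beta=(-1)^n$. Setting $q_1=q_2=e^{-tn}$ completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{AM} V. Ancona and M. Maggesi, \emph{On the quantum cohomology of Fano bundles over projective spaces}, The Fano Conference, Univ. Torino, 2004, 81--98.
\bibitem{BPS} S. Bai, D. Pomerleano and P. Seidel, \emph{$p$-adic Gamma classes and overconvergent Frobenius structures for quantum connections}, arXiv:2509.26295.
\bibitem{Ba} V. Batyrev, \emph{Quantum cohomology rings of toric manifolds}, Ast\'erisque 218 (1993), 9--34.
\bibitem{Be} K. Behrend, \emph{Gromov--Witten invariants in algebraic geometry}, Invent. Math. 127 (1997), 601--617.
\bibitem{BF} K. Behrend and B. Fantechi, \emph{The intrinsic normal cone}, Invent. Math. 128 (1997), 45--88.
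\bibitem{CR} A. Cobos Rabano, \emph{The contraction morphism between maps and quasimaps to toric varieties}, arXiv:2412.16295.
\bibitem{CM} L. Costa and R. M. Mir\'o-Roig, \emph{Quantum cohomology of projective bundles over $\PP^{n_1}\times\dots\times\PP^{n_s}$}, Internat. J. Math. 11 (2000).
\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian Floer theory and mirror symmetry on compact toric manifolds}, arXiv:1009.1648.
\bibitem{Gi} A. Givental, \emph{A mirror theorem for toric complete intersections}, Progr. Math. 160, Birkh\"auser, 1998, 141--175.
\bibitem{Kr} A. Kresch, \emph{Gromov--Witten invariants of a class of toric varieties}, Michigan Math. J. 48 (2000), 369--391.
\bibitem{LP} C. Lian and R. Pandharipande, \emph{Enumerativity of virtual Tevelev degrees}, arXiv:2110.05520.
\bibitem{MT} D. McDuff and S. Tolman, \emph{Topological properties of Hamiltonian circle actions}, arXiv:math/0404338.
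\bibitem{MP} D. Morrison and M. R. Plesser, \emph{Summing the instantons: quantum cohomology and mirror symmetry in toric varieties}, Nuclear Phys. B 440 (1995), 279--354.
\bibitem{QR} Z. Qin and Y. Ruan, \emph{Quantum cohomology of projective bundles over $\PP^n$}, Trans. Amer. Math. Soc. 350 (1998), 3615--3638.
\bibitem{RT} Y. Ruan and G. Tian, \emph{A mathematical theory of quantum cohomology}, J. Differential Geom. 42 (1995), 259--367.
\bibitem{ST} B. Siebert and G. Tian, \emph{On quantum cohomology rings of Fano manifolds and a formula of Vafa and Intriligator}, Asian J. Math. 1 (1997), 679--695.
\bibitem{Sm} J. Smith, \emph{Quantum cohomology and closed-string mirror symmetry for toric varieties}, arXiv:1802.00424.
\bibitem{St} A. Strangeway, \emph{A reconstruction theorem for quantum cohomology of Fano bundles on projective space}, arXiv:1302.5089.
\end{thebibliography}

\end{document}
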